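\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ff}{\mathbf f}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\sj}{\mathsf j}
\newcommand{\dy}{\mathcal DY^{\theta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}

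\begin{document}

\begin{center}
{\Large\textbf{Unitary vacuum representations of\\[2mm] centrally extended double Yangians}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every simple Lie algebra and every involution, we determine the central charges at which the vacuum representation of the corresponding double Yangian is unitary. In particular the Korotkin--Samtleben algebra of cylindrical gravitational waves with two polarisations acts on a Hilbert space with positive energy, and so do its $SL(N)/SO(N)$ and $E_{8(8)}/SO(16)$ analogues.
\end{abstract}

\section{Introduction}

The centrally extended double Yangian \cite{KT,Kh} was connected to its sine--Gordon deformations by Arnaudon, Avan, Frappat, Ragoucy and Rossi \cite{AAFRR}. Following \cite{ABRR,JKOS}, their twist is built from the universal $R$-matrix and from an automorphism $\phi$, the product of an involution of $sl(2)$ and a shift of the spectral parameter. Such constructions are algebraic. To describe a quantum theory the algebra must also act on a Hilbert space.

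This question is most pressing in gravity with two Killing vectors, where the double Yangian is the algebra of observables itself. Korotkin and Samtleben \cite{KS1,KS2} quantised cylindrical gravitational waves with two polarisations, and more generally the $SL(N,\RR)/SO(N)$ models, by a double Yangian whose mixed exchange relation again contains an involution $\theta$ and a shift $c$. The $E_{8(8)}/SO(16)$ model of maximal supergravity was treated in \cite{KNS}. A vacuum representation was proposed in \cite{KS1} and another scheme in \cite{NS}, but no positive scalar product was obtained. The problem is recorded as open in \cite{PPR,Ru}. The vacuum scalar product is even reported in \cite{Ru} not to be positive, and we explain in Section~\ref{sec:KS} why this does not contradict our result.

We solve the problem for every simple Lie algebra $\g$ and every involution $\theta$. Let $\fk_j$ be the simple ideals of the fixed subalgebra $\fk=\g^\theta$, with dual Coxeter numbers $h_j^\vee$ and Dynkin indices $I_j$ in $\g$. We prove (Theorem~\ref{thm:main}) that \emph{the vacuum representation of central charge $c$ is unitary if and only if}
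\begin{equation}
 r\equiv c+h^\vee\ge0
 \qquad\text{and}\qquad
 k_j\equiv I_j\,r-h_j^\vee\in\ZZ_{\ge0}\quad\text{for all } j .
 \label{levels}
\end{equation}
For $\theta=\id$ this is the condition $c\in\ZZ_{\ge0}$ familiar from affine Lie algebras. Other involutions allow negative and non-integer values of $c$, for which the vacuum module of $\widehat\g$ is not unitary. The lowest allowed values are $c=-(N+2)/2$ for $SL(N)/SO(N)$ and $c=-16$ for $E_{8(8)}/SO(16)$. These are exactly the values selected on algebraic grounds in \cite{KS1,KS2,KNS}. For $SL(N)/SO(N)$ we also prove that the determinant and symmetry constraints hold on the Hilbert space (Theorem~\ref{thm:KS}).

The proof has six steps. We \textit{i)} write the scalar product as a product of $R$-matrices, \textit{ii)} identify its universal trigonometric analogue with the Shapovalov form of a highest weight module twisted by $\phi$, \textit{iii)} derive a linear equation for this form, \textit{iv)} use the equation to control signs when $q$ is infinitesimally close to $1$, \textit{v)} show that the rank of the form does not depend on $q>1$, and \textit{vi)} take the scaling limit. The necessity of (\ref{levels}) comes from a current algebra $\widehat\fk$ of levels $k_j$ which appears at low energy.

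Several ingredients have precedents. Highest weight modules twisted by signs were studied for finite-dimensional $\g$ by De Commer \cite{DC}, who proved unitarity in the Hermitian symmetric case by a constant rank argument. Twists by diagram automorphisms occur in \cite{DCM}. The link between dynamical twists and Shapovalov forms is known from \cite{EV}. Step \textit{iv)} adapts the Casimir proof of unitarity for integrable modules \cite[Theorem 11.7]{Kac}, \cite{ZG}. Step \textit{v)} uses Mathieu's twisted localisation \cite{Ma} to obtain a character formula of Kac--Wakimoto type \cite{KW}.

Throughout, long roots of $\g$ have square length $2$, $h^\vee$ is the dual Coxeter number, $\Omega$ is the Casimir tensor and $\omega$ is the Chevalley involution. The automorphism $\theta$ satisfies $\theta^2=\id$, preserves the compact form and commutes with $\omega$; every involution is conjugate to one of this kind. We write $\g=\fk\oplus\fp$ for its eigenspaces and $\fz$ for the centre of $\fk$.

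\section{Presentation of the double Yangians $\dy$}

\subsection{$R$-matrices}

Let $Y$ be the Yangian, generated by $\g$ and $J(\g)$, with the real structure given by a Chevalley basis. Its universal $R$-matrix \cite{Dr1,GTLW} satisfies
\begin{equation}
 \log\mathsf R(y)=\frac{\Omega}{y}+\frac{\Omega'}{y^2}+O(y^{-3}),
 \qquad \Omega'\in J(\g)\otimes\g+\g\otimes J(\g).
 \label{logR}
\end{equation}
We extend $\theta$ and $\omega$ to $Y$ by $\theta J(\xi)=J(\theta\xi)$ and $\omega J(\xi)=-J(\omega\xi)$. The first preserves the coproduct and the second reverses it. Put $\sA(y)=(\id\otimes\omega)\mathsf R(y)^{-1}$. Of the two opposite coproducts of $Y$ we use the one for which
\begin{equation}
 (\Delta\otimes\id)\sA=\sA_{13}\sA_{23},\qquad
 (\id\otimes\Delta)\sA=\sA_{12}\sA_{13}.
 \label{cabling}
\end{equation}

Fix a fundamental $Y$-module $V$ defined over $\RR$. Let $R^V(y)$, $R(y)$ and $R^\theta(y)$ be the $R$-matrices on $V\otimes V$, $V\otimes V^\omega$ and $V\otimes V^{\omega\theta}$. Each is a rational intertwiner times a meromorphic scalar, normalised as usual by
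\begin{equation}
 R(y)\to1\quad(\Re y\to+\infty),\qquad
 \big(\big((R(y)^{-1})^{t_1}\big)^{-1}\big)^{t_1}=R(y-h^\vee).
 \label{crossing}
\end{equation}
The scalar is unique, since the ratio of two solutions is periodic and tends to $1$. An integral formula for it is obtained in Section~\ref{sec:limit}.

\subsection{Exchange relations}

Let $c\in\RR$. The $*$-algebra $\dy$ is generated by the entries of matrices $T(x)$, $\bar T(x)$ on $V$, with $T_{ab}(x)^\dagger=\bar T_{ab}(\bar x)$. The relations are
\begin{align}
 R^V_{12}(x-x')\,T_2(x')\,T_1(x)&=T_1(x)\,T_2(x')\,R^V_{12}(x-x'),
 \label{RTT}\\
 R_{12}(x+x')\,\bar T_2(x')\,T_1(x)&=T_1(x)\,\bar T_2(x')\,R^\theta_{12}(x+x'+c),
 \label{mixed}
\end{align}
and their adjoints, with scalar factors and denominators cleared in (\ref{RTT}).

For $\g=sl(2)$ both $\omega$ and $\theta$ are inner. These are then the relations of the double Yangian in \cite{AAFRR}, with $x=i\beta/\pi$, $L^-(x)=T(x)^{-1}$ and $L^+(-x)$ equal to $\bar T(x)^{-1}$ up to constant matrices. As stressed there, one must also specify how the generators depend on $x$. We take $x$ in a half-plane $\Re x>x_0$. This corresponds to the continuous Fourier modes of \cite{KLP}, which are the ones occurring in gravity.

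\section{The vacuum scalar product: representation formula}

Take $x_0$ so large that $R$, $R^\theta$ and their inverses are holomorphic and bounded for the arguments in (\ref{mixed}). Let $\mathcal F$ be the free algebra on the $T_{ab}(x)$, $\Re x>x_0$, with unit $|0\rangle$ and character $\varepsilon(T_{ab})=\delta_{ab}$. Relation (\ref{mixed}) and $\bar T_{ab}(x)|0\rangle=\delta_{ab}|0\rangle$ define operators $\bar T_{ab}(x)$ on $\mathcal F$. The \emph{vacuum scalar product} is $\langle u,v\rangle=\varepsilon(u^\dagger v)$. Explicitly,
\begin{equation}
 \langle0|\,\bar T_{m'}(x'_m)\cdots\bar T_{1'}(x'_1)\,T_1(x_1)\cdots T_n(x_n)\,|0\rangle
 =\prod^{\longrightarrow}_{i,l}R_{il'}(x_i+x'_l)^{-1}\;
  \prod^{\longleftarrow}_{i,l}R^\theta_{il'}(x_i+x'_l+c),
 \label{gram}
\end{equation}
where the pairs $(i,l)$ are ordered lexicographically. We call the vacuum representation \emph{unitary} if this form is positive semidefinite for all large $x_0$.

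\begin{theorem}\label{thm:main}
The vacuum representation is unitary if and only if (\ref{levels}) holds. In that case $\dy$ acts as a $*$-algebra on the pre-Hilbert space $\mathcal D=\mathcal F/\mathcal F^\perp$. The translations $T(x)\mapsto T(x+s)$ are implemented by $e^{-sH}$, where $H\ge0$ is self-adjoint and $\ker H=\CC|0\rangle$.
\end{theorem}

The last two assertions follow quickly from positivity. The operators $T$ and $\bar T$ are adjoint, so they descend to $\mathcal D$. By (\ref{gram}) and the Yang--Baxter equation, the ideal generated by (\ref{RTT}) lies in $\mathcal F^\perp$. Translating $v$ by $s$ shifts all arguments in (\ref{gram}) by $s$. Hence imaginary $s$ give a continuous unitary group, whose matrix elements are bounded and holomorphic for $\Re s>0$. This means $H\ge0$. The matrix elements tend to $\langle u|0\rangle\langle0|v\rangle$ as $s\to+\infty$, which identifies $\ker H$.

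Sufficiency of (\ref{levels}) is proved in Sections~\ref{sec:univ}--\ref{sec:limit} and necessity in Section~\ref{sec:nec}.

\section{The universal form of the scalar product}
\label{sec:univ}

\subsection{Notation}

Conjugating $\theta$ by an element $g$ of the compact group amounts to $T\mapsto gTg^{-1}$. We may therefore assume
\begin{equation}
 \theta(e_i)=\epsilon_ie_{\tau i},\qquad\theta(f_i)=\epsilon_if_{\tau i},\qquad \epsilon_i=\epsilon_{\tau i}=\pm1,
\end{equation}
where $\tau$ is a diagram automorphism with $\tau^2=\id$. We extend $\theta$ to $\widehat\g$ by fixing the loop variable. The formula then holds for $i=0$ too, with $\tau0=0$.

We write $\mu=\bar\mu+\mu^\perp$ for the $\tau$-invariant and anti-invariant parts of a weight. A vector of weight $\mu$ has \emph{depth} $\bar\mu$, and depths are ordered by the cone spanned by the $\bar\alpha_i$. The words \emph{even} and \emph{odd} refer to $\theta$. The positive part of $\widehat\g$ splits accordingly as $\fn=\fn_0\oplus\fn_1$, and $\fn_0$ is the positive part of $\widehat\fk$.

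Let $q=e^\eta>1$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $\ff$ be Lusztig's algebra \cite{Lu} over $\RR$, generated by elements $F_i$ of weight $|F_i|=\alpha_i$ with the $q$-Serre relations. Its twisted coproduct $u\mapsto u_{(1)}\otimes u_{(2)}$ has primitive $F_i$. Its antipode $\chi$ and its symmetric form satisfy
\[
 \chi(F_i)=-F_i,\quad \chi(uv)=q^{(|u|,|v|)}\chi(v)\chi(u),\quad
 (F_i,F_j)=\delta_{ij},\quad (uv,w)=(u,w_{(1)})(v,w_{(2)}).
\]
We set $\theta F_i=\epsilon_iF_{\tau i}$. The transposes of left and right multiplication by $F_i$ are denoted $\partial_i$ and $\partial'_i$. We use two standard consequences of the orthogonal PBW bases of $\ff$ \cite{Lu,Be,Da,BCP}.
\begin{itemize}
\item[(F1)] For every $q>1$, $\ff$ is a domain, has the graded dimension of $U(\fn)$, and its form is positive definite.
\item[(F2)] Let $\eta=t^2$ be formal and $\cO=\RR[[t]]$. The $\cO$-algebra $\ff_\cO$ generated by $g_i=F_i/t$ reduces to $U(\fn)$ modulo $t$. It contains weight vectors $g_a$ lifting a basis of $\fn$, whose ordered monomials $g^m$ form an orthogonal basis with $t^{2|m|}(g^m,g^m)$ a positive unit. Here $|m|$ is the number of factors.
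\end{itemize}
Sums over $b$ run over an orthonormal weight basis of $\ff$. We put $\Theta=\sum_bb\otimes b$, so that $\Theta^{-1}=(\id\otimes\chi)\Theta$.

\subsection{A twisted highest weight module}

Let $\cU$ be generated by $F_i$, $E_i$ and commuting elements $Z_i=Z_{\tau i}$, with an anti-involution $F_i^*=E_i$, $Z_i^*=Z_i$. The relations are the $q$-Serre relations,
\begin{equation}
 Z_iF_j=q^{2(\bar\alpha_i,\alpha_j)}F_jZ_i,\qquad
 E_iF_j-q^{(\alpha_i,\alpha_j)}F_jE_i=\delta_{ij}-\delta_{\tau i,j}Z_i ,
 \label{U}
\end{equation}
and their images under $*$. For a real $\tau$-invariant affine weight $\Lambda$ put
\[
 D(\beta)=2(\Lambda,\beta)-(\beta,\beta),\qquad \zeta_i=\epsilon_i\,q^{-D(\bar\alpha_i)} .
\]
Define an automorphism $\phi$ of $\ff$, and a linear map $\psi$ on elements $u$ of weight $\gamma$, by
\begin{equation}
 \phi(F_i)=\epsilon_i\,q^{-2(\Lambda-\rho,\alpha_i)}F_{\tau i},\qquad
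 \psi(u)=q^{-(\gamma^\perp,\gamma^\perp)}\,\phi\chi(u),
 \label{phi}
\end{equation}
where $\rho$ is the affine Weyl vector. Thus
\[
 \psi(F_{i_1}\cdots F_{i_n})=(-1)^n\zeta_{i_1}\cdots\zeta_{i_n}\,
 q^{\sum_{k<l}(\alpha_{i_k},\tau\alpha_{i_l})}\,F_{\tau i_n}\cdots F_{\tau i_1}.
\]
Iterating the operators $F_i\triangleright w=F_iw-\zeta_iq^{(\alpha_i,|w|)}wF_{\tau i}$ gives
\begin{equation}
 u\triangleright w=q^{(|u_{(2)}|,|w|)}\,u_{(1)}\,w\,\psi(u_{(2)}),
 \label{action}
\end{equation}
so they define an action of $\ff$ on itself. Their transposes
$E_iw=\partial_iw-\zeta_iq^{(\alpha_i,|w|-\alpha_{\tau i})}\partial'_{\tau i}w$
therefore obey the $q$-Serre relations. Let $F_i$ act by left multiplication and $Z_i$ by $\zeta_iq^{2(\bar\alpha_i,\beta)}$ at depth $\beta$. The Leibniz rules for $\partial_i$ and $\partial_i'$ give (\ref{U}). This makes $\ff$ into a Verma module $M(\Lambda)$ over $\cU$.

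Its Shapovalov form is $S(u,v)=(1,u^*v)=(u\triangleright1,v)$. It is symmetric because the relations are stable under $*$, and it is $\theta$-invariant. The quotient $L(\Lambda)$ by its radical is irreducible as a module graded by depth. By (\ref{action}), the Gram tensor is
\begin{equation}
 \mathcal S\equiv\sum_{b,b'}S(b,b')\,b\otimes b'=\Theta\cdot(\id\otimes\psi)\Theta .
 \label{S}
\end{equation}
This is the universal counterpart of (\ref{gram}).

\subsection{The linear equation}

\begin{lemma}\label{lem:cas}
At depth $\beta$ in $M(\Lambda)$,
\begin{equation}
 \mathcal C\equiv\sum_b\chi(b)\,b^*=q^{-D(\beta)}\,\theta .
 \label{cas}
\end{equation}
\end{lemma}

\begin{proof}
Induction on (\ref{U}) gives
\begin{equation}
 E_ju=q^{(\alpha_j,|u|)}uE_j+\partial_ju-q^{(\alpha_j,|u|-\alpha_{\tau j})}(\partial'_{\tau j}u)Z_j,\qquad u\in\ff .
 \label{Eu}
\end{equation}
Apply $*$ and transpose the derivations. This yields
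\[
 \mathcal CF_j=\sum_b\Big(q^{(\alpha_j,|b|)}\chi(b)F_j+\chi(F_jb)-q^{(\alpha_j,|b|)}\chi(bF_{\tau j})Z_j\Big)b^* .
\]
The first two terms cancel and the third sums to $F_{\tau j}Z_j\mathcal C$. The operator $q^{-D}\theta$ obeys the same exchange relation with $F_j$, and both operators fix $1$.
\end{proof}

We record parity in characters by a variable $\sigma$ with $\sigma^2=1$. Thus $\ch L=\sum_\beta(\dim L_\beta^{\rm even}+\sigma\dim L_\beta^{\rm odd})e^{-\beta}$, and $\ch M=1/\Pi_0\Pi_1$ with
\[
 \Pi_0=\prod_{\fn_0}(1-e^{-\gamma}),\qquad\Pi_1=\prod_{\fn_1}(1-\sigma e^{-\gamma}).
\]
The products run over depths, with multiplicity. The operator $\mathcal C$ fixes any highest weight vector of a subquotient of $M(\Lambda)$. By (\ref{cas}), such a vector is even and its depth satisfies $D(\beta)=0$. The corresponding irreducible factor is $L(\Lambda-\beta)$. The usual triangular inversion \cite[\S9.8]{Kac} gives
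\begin{equation}
 \cN\equiv e^\Lambda\,\Pi_0\Pi_1\ch L(\Lambda)=\sum_{\beta\ge0,\ D(\beta)=0}c_\beta\,e^{\Lambda-\beta},
 \qquad c_\beta\in\ZZ,\quad c_0=1 .
 \label{num}
\end{equation}
In particular $\cN$ does not contain $\sigma$. We define integers $n_\beta$ by
\begin{equation}
 \Pi_1\ch L(\Lambda)=e^{-\Lambda}\cN/\Pi_0=\sum_\beta n_\beta\,e^{-\beta}.
 \label{nbeta}
\end{equation}

\section{Positivity of the universal form}

Let $\mathcal K_0$ be the open cone of real $\tau$-invariant weights that pair positively with all positive roots of $\widehat\fk$, including $\delta$. Let $W_0$ be the Weyl group of $\widehat\fk$. We call $\Lambda$ \emph{admissible} if $\Lambda\in\mathcal K_0$ and $2(\Lambda,\gamma)/(\gamma,\gamma)\in\ZZ$ for all real roots $\gamma$ of $\widehat\fk$.

\begin{theorem}\label{thm:q}
If $\Lambda$ is admissible, the form $S$ is positive definite on $L(\Lambda)$ for every $q>1$.
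\end{theorem}

\subsection{The form near $q=1$}

In this subsection $\Lambda$ is arbitrary and $q=e^{t^2}$ is formal. We work over the ordered field of real Puiseux series in $t>0$. A series is \emph{finite} if it has no negative powers of $t$, and $\approx$ denotes equality up to positive powers.

Let $\cA$ and $\cY$ be the $\cO$-lattices in $\ff$ with bases $t^{2|m|}g^m$ and $t^{|m|}g^m$. A subscript $+$ denotes the part of nonzero weight, so $\cA_+\subset t\cY$. By (F2), $\cY$ is self-dual and $\cA$ is dual to $\ff_\cO$. Now $\ff_\cO$ is stable under product and coproduct, and is cocommutative modulo $t^2$. Hence $\cA$ is stable under both, and $[\cA,\cA]\subset t^2\cA_+$. It follows that the $tg_a$ commute and are primitive modulo $t$. So $\cY$ is stable under product and coproduct, and $\cY/t\cY$ is the symmetric algebra of $\fn$ with a Fock scalar product.

Since $t^2g_i\in\cA$, the derivation $[g_i,\cdot\,]$ preserves $\cA$. For a Lie polynomial $p$ in the $g_i$ we thus have $t^2p\in\cA_+$, and $tp\in\cY$ reduces to the corresponding element of $\fn$. Choose such elements $\xi_a=tp_a$ reducing to an orthonormal basis of $\fn$, each of definite depth and with $\theta\xi_a=\epsilon_a\xi_a$. They generate $\cY$. We claim that, as operators on each depth space of $M(\Lambda)$,
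\begin{equation}
 [\xi_a,\xi_b]\in t\cY_+,\qquad
 [\xi_a^*,\xi_b]\in(1-\epsilon_a)\delta_{ab}+t\,\cY\cY^* .
 \label{ccr}
\end{equation}

Only the second statement is new. Let $\mathcal B$ be the $\cO$-span of the elements $uzv^*$, with $u,v\in\cA$ and $z$ a monomial in the $Z_i$. By duality, $t^{-1}\partial_i$ and $t^{-1}\partial'_i$ preserve $\cA$, so (\ref{Eu}) gives $[g_i^*,\cA]\subset\mathcal B$. Also $[g_i^*,z]\in\mathcal B$ and $[g_i^*,\cA^*]\subset\cA^*$. Thus $[g_i^*,\cdot\,]$ preserves $\mathcal B$, and $[\xi_a^*,\xi_b]=[p_a^*,t^2p_b]\in\mathcal B$. Terms with $u$ or $v$ in $\cA_+$ are divisible by $t$. What remains is a polynomial in the $Z_i\approx\epsilon_i$, hence a constant modulo $t$. Evaluating on the vector $1$, this constant is
$S(\xi_a,\xi_b)\approx(\xi_a+\psi\xi_a,\xi_b)\approx(1-\epsilon_a)\delta_{ab}$.

\begin{lemma}\label{lem:near}
Let $\beta>0$, and suppose that $D(\gamma)>0$ whenever $0<\gamma<\beta$ and $n_\gamma\ne0$. Then $S$ is positive definite on $L_\gamma$ for all $\gamma<\beta$. Moreover $n_\beta=0$ if $D(\beta)=0$.
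\end{lemma}

\begin{proof}
By induction on $\gamma<\beta$ we construct even subspaces $L^0_\gamma\subset L_\gamma$, starting from $L^0_0=L_0$, with the following properties. Here $u$ runs over an orthonormal basis of $L^0$ and $\xi^m$ over the ordered monomials in the odd $\xi_a$.
\begin{itemize}
\item[(a)] The vectors $\xi^mu$ of depth $\gamma$ form a basis of $L_\gamma$, with Gram matrix $\approx\operatorname{diag}(2^{|m|}m!)$.
\item[(b)] $\xi_a^*\xi^mu\approx2m_a\,\xi^{m-a}u$ for odd $\xi_a$, and $\xi_a^*\xi^mu\approx0$ for even $\xi_a$.
\end{itemize}
Let $0<\gamma\le\beta$ and assume (a), (b) below $\gamma$. Elements of $\cY$ and $\cY^*$ then have finite norm between spaces of depth less than $\gamma$.

If $m\ne0$, write $\xi^mu=\xi_bw$. By (\ref{ccr}), $\xi_a^*\xi_bw$ is computed entirely in lower depths, and this gives (b). Taking adjoints gives the Gram matrix of these vectors. So they are independent and span a positive definite subspace. Let $L^0_\gamma$ be its orthogonal complement. Comparing with (\ref{nbeta}), $L^0_\gamma$ is even and has dimension $n_\gamma$.

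Let $0\ne v\in L^0_\gamma$. Since $L$ is irreducible, we can scale $v$ so that $\sum_a\|\xi_a^*v\|^2=1$. Then $w^*v$ is finite for all $w\in\cY_+$. If $\xi_a$ is odd, then $\xi_a\xi^m=\xi^{m+a}+tw$ with $w\in\cY_+$. Therefore
\[
 S(\xi_a^*v,\xi^mu)=t\,S(w^*v,u)\approx0 ,
\]
and $\xi_a^*v\approx0$. The even $\xi_a^*$ are infinitesimal in lower depths, and the $\xi_a^*$ commute modulo $t\cY_+^*$. Hence $\xi_b^*\xi_a^*v\approx0$ for all $a,b$.

Modulo $t$, the tensor $\sum_b\chi(b)\otimes b$ equals $\exp(-\sum_a\xi_a\otimes\xi_a)$. Taking the expectation of (\ref{cas}) in $v$, we obtain
\[
 \big(1-q^{-D(\gamma)}\big)\,S(v,v)\approx\sum_a\|\xi_a^*v\|^2=1 .
\]
This is impossible if $D(\gamma)=0$, which proves the last assertion. If $\gamma<\beta$, then $1-q^{-D(\gamma)}$ is positive and infinitesimal, so $S(v,v)$ is positive and infinite. Thus $L^0_\gamma$ is positive definite, and all $\xi_a^*$ are infinitesimal on its unit vectors. This completes (a) and (b).
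\end{proof}

\subsection{Reflections}

We return to real $q>1$. As $\cN$ does not contain $\sigma$, we set $\sigma=1$. A $\tau$-orbit of nodes is called \emph{odd} if it is a single node with $\epsilon_i=-1$, and \emph{even} otherwise. It has type $A_1$, $A_1\times A_1$ or $A_2$. We let $\bar\alpha$ be the common depth of its simple roots, $s$ the reflection in $\bar\alpha$, and $\Pi_{\bar\alpha}$ the product of the factors of $\Pi_0\Pi_1$ with depth in $\ZZ\bar\alpha$. The reflection $s$ is induced by the longest Weyl group element of the orbit, so $\Pi_0\Pi_1/\Pi_{\bar\alpha}$ is $s$-invariant. In an even orbit exactly one factor of $\Pi_{\bar\alpha}$ comes from $\Pi_0$, namely $1-e^{-\bar\alpha}$. In an odd orbit none does.

\begin{lemma}\label{lem:even}
For an even orbit with $n=2(\Lambda,\bar\alpha)/(\bar\alpha,\bar\alpha)\in\ZZ_{>0}$, one has $s\cN=-\cN$.
\end{lemma}

\begin{proof}
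We have $D(m\bar\alpha)=m(n-m)(\bar\alpha,\bar\alpha)$. For formal $q$, Lemma~\ref{lem:near} gives $0=n_{n\bar\alpha}=1+c_{n\bar\alpha}$. So $S$ is degenerate on $M(\Lambda)$ at depth $n\bar\alpha$. Rank cannot increase under specialisation, so this holds for every $q>1$. By (\ref{num}) there is no radical at smaller depth, and we obtain a singular vector. Since $\ff$ is a domain, coefficientwise
\begin{equation}
 \ch L\le(1-e^{-n\bar\alpha})/\Pi_0\Pi_1 .
 \label{bound}
\end{equation}

Split $L$ into layers according to the depth modulo $\ZZ\bar\alpha$. Each layer is a module over the subalgebra of $\cU$ attached to the orbit. By (\ref{num}), an irreducible factor with parameter $\Lambda'$ has numerator $e^{\Lambda'}-m\,e^{s\Lambda'}$ over $\Pi_{\bar\alpha}$, with $m\in\ZZ_{\ge0}$.

Let $d\in\{1,2,3\}$ be the number of factors of $\Pi_{\bar\alpha}$. The multiplicity at distance $l\bar\alpha$ from the top of such a factor is $(1-m+o(1))\,C\,l^{d-1}$, with $C>0$. Hence $m\le1$. The series $\Pi_{\bar\alpha}/\Pi_0\Pi_1$ has finitely many terms in each layer, so (\ref{bound}) shows that the multiplicities in a layer are $o(l^{d-1})$. Therefore $m=1$ for every factor, and $e^\Lambda\Pi_{\bar\alpha}\ch L$ changes sign under $s$.
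\end{proof}

\begin{lemma}\label{lem:odd}
For an odd node $i$, $s\cN$ is the numerator for the weight $s\Lambda$ and the signs $\epsilon'_j=(-1)^{(\alpha_j,\alpha_i^\vee)}\epsilon_j$.
\end{lemma}

\begin{proof}
Extend scalars to $\CC$ and write $E=E_i$, $F=F_i$. If $Ev=0$ and $Z_iv=zv$, then
\begin{equation}
 EF^nv=\frac{q_i^{2n}-1}{q_i^2-1}\,\big(1-z\,q_i^{2n-2}\big)F^{n-1}v .
 \label{EF}
\end{equation}
At depth $\beta$ we have $z=\zeta_iq_i^{2(\beta,\alpha_i^\vee)}<0$, so the coefficient is nonzero for $n>0$. As $E$ is locally nilpotent, $L=\CC[F]\otimes\ker E$.

Let $\mathsf l$ and $\mathsf r$ denote left and right multiplication by $F$. By (\ref{U}) and the Serre relations, each generator of $\cU$ is killed by a product of operators $\mathsf l-q_i^m\mathsf r$ with distinct $m\in\ZZ$. Hence the powers of $F$ form an Ore set, and conjugation by $F$ is diagonalisable on $\cU[F^{-1}]$ with eigenvalues in $q_i^\ZZ$. The automorphism $u\mapsto F^{-a}uF^a$ is thus defined for all complex $a$. Twisting $L[F^{-1}]$ by it gives an irreducible graded $\cU[F^{-1}]$-module. It is spanned by symbols $F^{a+n}v$ with $n\in\ZZ$ and $v\in\ker E$, and (\ref{EF}) holds with exponent $a+n$.

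Choose $a$ with $q_i^{2a}=q_i^2/\zeta_i=-q^{2(\Lambda,\alpha_i)}$. For $v$ of depth $\beta$, $E$ kills $F^{a+n}v$ exactly when $n=-(\beta,\alpha_i^\vee)$. The vectors with $n\ge-(\beta,\alpha_i^\vee)$ therefore span the subspace $L'$ on which $E$ is locally nilpotent. It is a $\cU$-submodule, since the powers of $E$ also form an Ore set. Any nonzero graded submodule of $L'$ contains $F^{a+n}v$ for large $n$, hence all of $L'$ by (\ref{EF}). So $L'$ is irreducible.

The vector $F^a\cdot1$ is killed by all $E_j$. Its $Z_j$-eigenvalue $\zeta_jq_i^{2a(\alpha_j,\alpha_i^\vee)}$ is the one attached to $s\Lambda$ and $\epsilon'$. Relative to it, $F^{a-(\beta,\alpha_i^\vee)}v$ has depth $s\beta$. Thus $(1-e^{-\alpha_i})\ch L'=s\big((1-e^{-\alpha_i})\ch L\big)$, which is the claim.
\end{proof}

\subsection{The character formula}

\begin{proposition}\label{prop:char}
For admissible $\Lambda$ and every $q>1$, $\cN=\sum_{w\in W_0}\det(w)\,e^{w\Lambda}$.
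\end{proposition}

\begin{proof}
The real roots of $\widehat\g$ cut $\mathcal K_0$ into chambers. The fundamental chamber $\mathcal K$ has one wall for each orbit, and this wall bounds $\mathcal K_0$ exactly when the orbit is even. The signs $\epsilon'$ in Lemma~\ref{lem:odd} are those of the conjugate of $\theta$ by the standard lift of $s$. Consequently every chamber in $\mathcal K_0$ has the form $w\mathcal K$, where $w$ is a succession of odd reflections. By that lemma, $w^{-1}\cN$ is the numerator for $w^{-1}\Lambda$ and the conjugate involution.

Each wall of $\mathcal K_0$ is a wall of some $w\mathcal K$. Lemma~\ref{lem:even} applied to $w^{-1}\cN$ then shows that $\cN$ is $W_0$-antisymmetric.

Now let $e^{\Lambda-\beta}$ occur in $\cN$, with $\beta\ne0$. By (\ref{num}) for $w^{-1}\cN$, $\beta$ is nonnegative on every chamber $w\mathcal K\subset\mathcal K_0$. So $\beta$ is positive on the open cone $\mathcal K_0$. If $\Lambda-\beta$ lay in the closure of $\mathcal K_0$, we would have
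\[
 D(\beta)=(\beta,\Lambda)+(\beta,\Lambda-\beta)>0,
\]
contradicting (\ref{num}). Every $W_0$-orbit of positive level meets this closure, so only the orbit of $\Lambda$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
At each depth, the Gram matrix of $S$ on words in the $F_i$ is an entire function of $\eta$. By Proposition~\ref{prop:char} its rank is constant for $\eta>0$. The proposition therefore also holds for formal $q$.

By the Weyl--Kac formula, the series (\ref{nbeta}) is a product of normalised characters of integrable $\widehat\fk_j$-modules and of $\prod_{n>0}(1-e^{-n\delta})^{-\dim\fz}$. If $n_\gamma\ne0$, then $\gamma=\sum_j\gamma_j+n\delta$, where $n\ge0$ and $\gamma_j$ is a depth in the $j$th module. These summands are orthogonal, so $D(\gamma)=\sum_jD(\gamma_j)+2n(\Lambda,\delta)$. This is positive for $\gamma\ne0$ by \cite[Proposition 11.4]{Kac}.

Lemma~\ref{lem:near} now shows that each Gram matrix is positive semidefinite for formal $q$, hence for small $\eta>0$. Its rank being constant, it remains so for all $\eta>0$.
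\end{proof}

\section{From the quantum affine algebra to $\dy$}
\label{sec:limit}

\subsection{Universal form}

Let $U_q$ be the quantum loop algebra, with $\Delta e_i=e_i\otimes1+K_i\otimes e_i$. Its Chevalley involution $\omega$ exchanges $e_i$ with $-f_i$ and inverts $K_i$. Map $\ff$ to $U_q$ by $F_i\mapsto(q_i-q_i^{-1})^{1/2}e_i$, and let $\phi$ act on the Cartan part by $\tau$. Put
\begin{equation}
 \sA_q=\Theta\,q^{\Omega_0},\qquad
 \mathsf G_q=\sA_q\cdot(\id\otimes\phi)(\sA_q^{-1}),
\end{equation}
where $q^{\Omega_0}$ acts by $q^{(\mu,\nu)}$ on vectors of weights $\mu,\nu$. Then $(\id\otimes\omega)\sA_q$ is the universal $R$-matrix at level zero \cite{Lu}, and $\sA_q$ obeys (\ref{cabling}).

Let $X$ be a finite-dimensional module with a weight basis, and let $\bar X$ be given by the complex conjugate matrices. We call $\sum G_{ab,cd}\,e_{ab}\otimes e_{cd}$ a \emph{positive kernel} if the matrix with row index $(ab)$ and column index $(cd)$ is positive semidefinite.

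\begin{lemma}\label{lem:kernel}
If $S\ge0$, each homogeneous component of $\mathsf G_q$ with respect to $e_0$ is a positive kernel on $X\otimes\bar X$.
\end{lemma}

\begin{proof}
This holds for $\mathcal S$, which is a sum of real tensors $u\otimes u$ with $u$ of definite depth. Write $(\mu,\nu)_\perp=(\mu^\perp,\nu^\perp)$. Consider a matrix element from weights $(\mu,\nu)$ to weights $(\mu',\nu')$, and the contribution of the weight $\gamma$ part of $\Theta^{-1}$. By (\ref{phi}) and (\ref{S}), its contribution to $\mathsf G_q$ is $q^\kappa$ times its contribution to $\mathcal S$, with
\[
 \kappa=2(\mu+\gamma,\nu-\gamma)_\perp+(\gamma,\gamma)_\perp .
\]
Necessarily $2\gamma^\perp=(\mu'-\mu-\nu'+\nu)^\perp$. Hence
\[
 \kappa=\tfrac12(\mu+\mu',\nu+\nu')_\perp+d(\mu,\mu')+d(\nu,\nu'),\qquad
 d(\mu,\mu')=-\tfrac14(\mu'-\mu,\mu'+3\mu)_\perp .
\]
As $q>1$, the factor $q^\kappa$ is itself a positive kernel. Schur's product theorem concludes the proof.
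\end{proof}

\subsection{In representation}

We write $X(z)$ for the module in which $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$. We use the following known facts.
\begin{itemize}
\item[(F3)] For formal $\eta$, let $\mathcal J$ be the kernel of the map $U_q\to U(\g)$ which sets $\eta=0$ and the loop variable equal to $1$. Put $\mathcal E=\sum_n\eta^{-n}\mathcal J^n$. Then $\mathcal E/\eta\mathcal E$ is the Hopf algebra $Y$, and rescaling by $z=q^{-2x}$ induces the shift by $x$ \cite{Dr2,GM}. By pull-back along the homomorphism of \cite{GTL}, every real finite-dimensional $Y$-module lifts to an $\mathcal E$-module free over $\RR[[\eta]]$.
\item[(F4)] Let $X,X'$ be fundamental $U_q$-modules with highest weights $\varpi,\varpi'$, whose spectral parameters are fixed powers of $q$. The universal $R$-matrix on $X(z)\otimes X'$ is
\[
 q^{-(\varpi,\varpi')}\exp\Big(-\sum_{m\ge1}\varphi(m\eta)\frac{z^m}{m}\Big)\,\bar R_q(z).
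\]
The function $\varphi$, given by the inverse $q$-Cartan matrix, is analytic on $[0,\infty)$, vanishes at $0$ and grows at most exponentially \cite{Da,FR2}. The rational intertwiner $\bar R_q$ equals $1$ on the product of highest weight vectors. The poles of $\bar R_q^{\pm1}$ lie at finitely many fixed powers of $q$ \cite{FM}. The crossing relation (\ref{crossing}) holds with $z=q^{-2y}$, up to conjugation by a Cartan element tending to $1$ with $q$, for the inverse of this $R$-matrix \cite{FR1}.
\end{itemize}
The only Hopf automorphisms of $Y$ fixing $\g$ are the shifts, because the primitive elements of $Y$ are those of $\g$. So the involution $\theta$ of $U_q$ induces $\theta$ on $Y$. After composing the identification in (F3) with a shift, $\omega$ induces $\omega$ as well.

\begin{lemma}\label{lem:limit}
There are real $U_q$-module structures $V_q$ on $V$, for $q$ near $1$, and a number $y_0$ with the following property. For $\Re y>y_0$, the series $\sA_q^{\pm1}$ converge on $V_q(q^{-2y})\otimes V_q$ and on $V_q(q^{-2y})\otimes V_q^\theta$. As $q\to1$ they tend to $R(y)^{\mp1}$ and $R^\theta(y)^{\mp1}$ respectively.
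\end{lemma}

\begin{proof}
Lift $V$ by (F3). Over $\RR((\eta))$ the lift is a fundamental module with spectral parameter $1+O(\eta)$. A rescaling by $1+O(\eta^2)$ makes this parameter a power of $q$ without changing the reduction. The lattice has a weight basis whose coordinates in the algebraic model of this module are Laurent polynomials in $\eta$. This basis defines $V_q$ for small real $\eta$. Convergence of the series follows from (F4).

Expand $\bar R_q(q^{-2y})$ in powers of $\eta$, with coefficients rational in $y$. The leading coefficient is a nonzero Yangian intertwiner. Tensor products of fundamental modules are irreducible for generic $y$, so this intertwiner does not vanish on the product of highest weight vectors. The leading power is therefore $\eta^0$, and $\bar R_q$ tends to the normalised rational intertwiner outside a finite set of $y$.

The exponent of the scalar factor is a Riemann sum, and the scalar tends to
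\begin{equation}
 \exp\Big(-\int_0^\infty\varphi(s)\,e^{-2sy}\,\frac{ds}{s}\Big).
 \label{scalar}
\end{equation}
The inverse of the full limit thus tends to $1$ as $\Re y\to+\infty$ and inherits the crossing relation. By uniqueness in (\ref{crossing}), it is $R$, respectively $R^\theta$.
\end{proof}

Assume now (\ref{levels}). Put $\Lambda=r\Lambda_0+\rho_\fk$, where $\Lambda_0$ is the basic weight and $\rho_\fk$ is the Weyl vector of $\fk$. If $\vartheta_j$ is the highest root of $\fk_j$, then $(\vartheta_j,\vartheta_j)=2/I_j$, and
\[
 \big(\Lambda,(\delta-\vartheta_j)^\vee\big)=I_jr-(h_j^\vee-1)=k_j+1 .
\]
So $\Lambda$ is admissible when $r>0$, and $S\ge0$ by Theorem~\ref{thm:q}. The value $r=0$ is allowed only when $\fk$ is abelian. Then every $r>0$ is allowed, and $S\ge0$ at $r=0$ by continuity.

For this $\Lambda$, the automorphism $\phi$ is the product of $\theta$, of the rescaling by $q^{-2c}$, and of a Cartan conjugation tending to $1$. Apply Lemma~\ref{lem:kernel} to any finite direct sum of modules $V_q(q^{-2x_1})\otimes\cdots\otimes V_q(q^{-2x_n})$ with $2\Re x_i>y_0+|c|$. By (\ref{cabling}) and Lemma~\ref{lem:limit}, the resulting positive kernel tends to (\ref{gram}), with the $x'_l$ the conjugate parameters. This proves sufficiency in Theorem~\ref{thm:main}.

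\section{Restrictions on the central charge}
\label{sec:nec}

Suppose that the vacuum representation is unitary. Shift all spectral parameters by $y/2$ and let $y\to+\infty$. By (\ref{scalar}) the $R$-matrices have asymptotic expansions. These are given by $\mathsf R$, since (\ref{crossing}) also determines formal scalar factors. So (\ref{gram}) is asymptotic to the evaluation of
\[
 \mathsf G(y)=\sA(y)\cdot(\id\otimes\theta)\sA(y+c)^{-1}\in(Y\otimes Y)[[y^{-1}]].
\]
Thus $(f\otimes\bar f)\mathsf G$ is zero or has positive leading coefficient, whenever $f$ is a sum of matrix coefficients of tensor products of shifts of $V$. Such coefficients separate the points of $Y$, as they do for $\operatorname{gr}Y=U(\g[s])$. Each order of $\mathsf G$ involves only finitely many elements of $Y$. So the inequality holds for every $f$ in the dual algebra $Y^*$.

Choose $\theta$-equivariant lifts of the spaces $\g s^m$ to $Y$, beginning with $\g$ and $J(\g)$, and use the symmetrised PBW basis. Let $X^{(m)}\in\g\otimes Y^*$ extract the linear term in $\g s^m$. Put $X(s)=\sum_mX^{(m)}(ys)^m$, and let $\bar X$ be its adjoint. In these coordinates $Y^*$ is a deformation, with parameter $1/y$, of the formal functions on $\exp\g[s]$. Commutators among the $X$'s, or among the $\bar X$'s, are therefore of order $1/y$ and have no constant term.

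Put $\Gamma=-(\id\otimes\omega)\Omega=\Gamma_\fk+\Gamma_\fp$. To first order, the universal version of (\ref{mixed}) reads
\[
 [\bar T_2,T_1]=\frac{(\Gamma_\fk+\Gamma_\fp)\,T_1\bar T_2-T_1\bar T_2\,(\Gamma_\fk-\Gamma_\fp)}{y(1+s+s')}+O(y^{-2}).
\]
In the logarithmic coordinates $X$ this becomes
\begin{equation}
 [\bar X_2(s'),X_1(s)]=\frac{2\Gamma_\fp+[\Gamma_\fk,X_1(s)+\bar X_2(s')]+\cdots}{y(1+s+s')}+O(y^{-2}).
 \label{XX}
\end{equation}
The dots stand for terms of degree at least two, and all terms are ordered with $\bar X$ on the right.

Write $X=y^{-1/2}\sa+y^{-1}\sj$, with $\sa$ valued in $\fp$ and $\sj$ in $\fk$. All commutators then have finite limits as $y\to\infty$. In the limit, the commutator of $\sa$ with $\sj$ or $\bar\sj$ is linear in $\sa$, and likewise for $\bar\sa$. Hence a normal ordered quadratic term in $\sa,\bar\sa$, inserted in a word in $\sj,\bar\sj$, has zero vacuum expectation: one moves an $\sa$ to the far left or an $\bar\sa$ to the far right. By (\ref{XX}), the limiting correlation functions of $\sj,\bar\sj$ are thus computed from
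\begin{equation}
 [\bar\sj_2(s'),\sj_1(s)]=\frac{[\Gamma_\fk,\sj_1(s)+\bar\sj_2(s')]}{1+s+s'}+\frac{K}{(1+s+s')^2}.
 \label{current}
\end{equation}
The last term is the two-point function. Its dependence on $s,s'$ follows from translation covariance, and $K$ is the component in $\fk\otimes\fk$ of the coefficient of $y^{-2}$ in $\mathsf G$.

By (\ref{logR}), and omitting terms containing $J$, this coefficient is the image under $\id\otimes\omega$ of
\[
 2\Omega_\fp^2+[\Omega_\fk,\Omega_\fp]-c\,(\Omega_\fk-\Omega_\fp).
\]
The commutator is odd in each factor and does not contribute. For an orthonormal basis $p_a$ of $\fp$, the first term contributes $\frac12\sum_{a,b}[p_a,p_b]\otimes[p_a,p_b]$. As a bilinear form on $\fk$, this is $-\frac12$ times the difference of the Killing forms of $\g$ and $\fk$. Therefore
\[
 K=r\,\Gamma_\fz+\sum_j\big(r-h_j^\vee/I_j\big)\,\Gamma_{\fk_j}.
\]

Equation (\ref{current}) is the commutation relation between the annihilation and creation parts of the currents of $\widehat\fk$. Their level is $r$ on $\fz$ and $k_j$ on $\fk_j$. If $\fz\ne0$, the two-point function gives $r\ge0$. For the suitably normalised component of $\sj(0)$ along $\vartheta_j$, the limiting square norm of its $n$th power is the standard expression
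\[
 n!\;k_j(k_j-1)\cdots(k_j-n+1).
\]
This is nonnegative for all $n$ only if $k_j\in\ZZ_{\ge0}$, which also implies $r>0$. The proof of Theorem~\ref{thm:main} is complete.

\section{Cylindrical gravitational waves}
\label{sec:KS}

\subsection{The exchange relation}

Take $\g=sl(N)$, $V=\CC^N$ with $J=0$, $\theta=\omega$ and $c=-(N+2)/2$. Then $\fk=so(N)$, $r=(N-2)/2$ and all $k_j$ vanish, so (\ref{levels}) holds. Let $P$ be the permutation, $Q=P^{t_2}$ and $\bar R(y)=1+P/y$. We have
\[
 R^V(y)=R^\theta(y)=\varrho(y)\bar R(y),\qquad
 R(y)^{-1}=R^V(y-N/2)^{t_2},
\]
where $\varrho(y-N)=(1-y^{-2})\varrho(y)$ and $\varrho\to1$. Equivalently,
\begin{equation}
 \varrho(y)\varrho(y-1)\cdots\varrho(y-N+1)=\frac{y}{y+1}.
 \label{rho}
\end{equation}
After shifting $x$ and $x'$ by $N/4$, relation (\ref{mixed}) becomes, with $y=x+x'$,
\begin{equation}
 \bar T_2(x')\,T_1(x)=\varrho(y)\varrho(y-1)\,\Big(1+\frac Qy\Big)\,T_1(x)\,\bar T_2(x')\,\Big(1+\frac P{y-1}\Big).
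 \label{KS}
\end{equation}
With $T_+(w)=T(iw/\hbar)^t$ and $T_-(w)=\bar T(-iw/\hbar)^t$, this is the algebra of \cite{KS1,KS2}. For $N=2$ the scalar factor is $y/(y+1)$, and the relations are exactly (3.1)--(3.3) of \cite{Ru}. The metric on the symmetry axis at time $w$ is $T_+(w)T_-(w)^t$, that is,
\[
 \cM_{ab}(x)=\sum_mT_{ma}(x)\,\bar T_{mb}(-x).
\]

For $N=2$, the square norm of $T_{12}(x)|0\rangle$ is $y/(y^2-1)$ with $y=2\Re x$. This expression is negative for $0<y<1$. The scalar product is therefore indeed indefinite if states are formally created within a distance $\hbar/2$ of the real $w$ axis. This is why we create states in a half-plane $\Re x>x_0$ and reach the real axis through matrix elements.

\subsection{The constraints}

On each vector of $\mathcal D$, relation (\ref{KS}) continues $\bar T(x')$ to a meromorphic function of $x'$ with values in a finite-dimensional subspace of $\mathcal D$. The exchange relations persist. So $T(x)$ and $\cM(x)$ continue meromorphically as sesquilinear forms on $\mathcal D$. For large $x_0$ they are regular near imaginary $x$, that is, near real $w$.

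\begin{theorem}\label{thm:KS}
For every $N\ge2$ the Korotkin--Samtleben algebra has a unitary vacuum representation of positive energy. In it, $\operatorname{qdet}T_\pm=1$ and $\cM=\cM^t$. For real $w$ the entries of $\cM$ are Hermitian forms on $\mathcal D$, and the expectation value of $\cM$ in any vector of $\mathcal D$ is a positive semidefinite matrix.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:main}. Antisymmetric fusion of $\bar R(y),\dots,\bar R(y-N+1)$ gives the scalar $(y+1)/y$, and the same holds for the partial transposes. By (\ref{rho}) and (\ref{KS}), $\operatorname{qdet}T$ commutes with $\bar T$. It fixes $\langle0|$, so it equals $1$ on $\mathcal D$. The statement for $\bar T$ follows by adjunction.

Regard $\cM(x)$ as the covector $\iota_{12}\,T_1(x)\bar T_2(-x)$, where $\iota=\sum_me_m^*\otimes e_m^*$. The adjoint of (\ref{RTT}) gives
\[
 \bar T_0(x')\bar T_2(-x)=\bar R_{02}(y)^{-1}\,\bar T_2(-x)\bar T_0(x')\,\bar R_{02}(y).
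\]
Combining this with (\ref{KS}) and $\iota_{12}Q_{01}=\iota_{12}P_{02}$, we find
\begin{equation}
 \bar T_0(x')\,\cM(x)=\varrho(y)\varrho(y-1)\,\cM(x)\,\bar T_0(x')\,\bar R_{02}(y)\bar R_{01}(y-1).
 \label{TM}
\end{equation}
On tensors antisymmetric in spaces $1,2$, the last product acts as $1+(P_{01}+P_{02})/y$ and preserves antisymmetry. Thus the $\bar T$'s can be moved to the right of the antisymmetric part $\cM^-$ of $\cM$, producing only components of $\cM^-$.

Since $\langle0|\cM^-|0\rangle=0$, it follows that $\cM^-|0\rangle$ is orthogonal to $\mathcal D$. In other words, $T(x)|0\rangle$ is a symmetric matrix. By adjunction and continuation, $\langle0|\cM^-u\rangle=0$ for all $u\in\mathcal D$. A second use of (\ref{TM}) gives $\cM^-=0$.

Finally, for imaginary $x$,
\[
 \langle u,\cM_{ab}(x)v\rangle=\sum_m\big\langle\bar T_{ma}(-x)u,\bar T_{mb}(-x)v\big\rangle .
\]
For $u=v$ this is a Gram matrix. It is positive semidefinite, and it is real because it is symmetric.
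\end{proof}

For $\g=E_8$ and $\theta=\omega$ one has $\fk=so(16)$, of index $1$ and dual Coxeter number $14$. Theorem~\ref{thm:main} gives unitarity exactly for $r=14,15,16,\dots$ The value selected in \cite{KNS} is $1$ in a normalisation where the critical value is $15$, so it is the first member $r=14$ of this series.

We have classified vacuum representations only. The self-adjointness of smeared metric operators, and the reconstruction of the metric away from the axis, are not addressed here.

\end{document}
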